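\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sh}{\operatorname{sh}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Integral $q$-series and Ramanujan's definition]{Integral $q$-Series and Ramanujan's Definition of a Mock Theta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
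Mock theta functions in the modern sense are known to behave at roots of unity as Ramanujan described. We prove a converse. Suppose that the singularities of a $q$-series with integer coefficients are cut out, with a uniform bound, by rational modular forms of weight $1/2$ chosen according to the order of the root of unity. Then, outside a thin set of exponents, its coefficients equal those of a mock modular form, and the shadow of this form is a combination of unary theta series. Neither a transformation law nor a $q$-hypergeometric expression is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's letter of January 1920 describes mock theta functions by their behavior near the unit circle. It gives no transformation law for them. His description is usually summarized as follows (see \cite{gor,rh}).

\begin{defi}[Ramanujan]\label{ramdef}
A $q$-series $F$, convergent for $|q|<1$, is a mock theta function if
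\begin{itemize}
\item[(i)] it has exponential singularities at infinitely many roots of unity;
\item[(ii)] at each root of unity it becomes radially bounded after subtracting a suitable weakly holomorphic modular form, multiplied by a rational power of $q$;
\item[(iii)] no one such form serves at all roots of unity.
\end{itemize}
\end{defi}

The modern definition, due to Zwegers \cite{zw} and Zagier \cite{za}, looks quite different. It asks for the holomorphic part of a harmonic Maass form whose shadow is a combination of unary theta series.

The passage from the modern definition to the old one is well understood. Griffin, Ono, and Rolen \cite{gor} used it to verify Definition \ref{ramdef} for Ramanujan's examples, and Choi, Lim, and Rhoades \cite{clr} treated general mock modular forms. Rhoades \cite{rh} asked for a finite set of forms in (ii) and for the resulting radial limits. Explicit answers were given by Folsom, Ono, and Rhoades \cite{for} for the rank generating function, by Bringmann and Rolen \cite{br} for the universal mock theta function $g_2$, and by Jang and L\"obrich \cite{jl} for $g_3$. All of these works begin with a function known to be mock modular. The recent uniqueness theorems of Costin, Dunne, and Saraeb \cite{cds} also take the transformation laws as given. We study the opposite direction.

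\begin{quest}\label{q}
Suppose that finitely many modular forms cut out the singularities of a $q$-series with integer coefficients. Is the series then a mock theta function in the modern sense?
\end{quest}

\begin{rem}
Some care is needed, since Rhoades \cite{rh} showed that the two definitions are not equivalent as they stand. Condition (ii) does not say how the bound depends on the root of unity, whereas the circle method needs uniform estimates (see \cite{and}). Also, adding a false theta function to $F$ does not affect (i)--(iii).
\end{rem}

We give a positive answer to Question \ref{q} when (ii) holds uniformly, with forms that have rational coefficients and are assigned to the roots of unity as in Ramanujan's own example. The remaining ambiguity is a lacunary series. It is easy to find a harmonic Maass form with the same singularities as $F$, but its shadow could a priori be any cusp form of weight $3/2$. The main task is to show that the integrality of $F$ forces a unary theta shadow.

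The closest earlier result is due to Bruinier and Ono \cite{bo}. When the shadow is a newform orthogonal to the theta series, they showed that a coefficient is algebraic precisely if a central $L$-derivative vanishes. They conjectured that the theta shadows are the only ones to escape such transcendence. Their theorem is an essential input here. It does not settle our problem, because the coefficients that we meet are only known to be \emph{close} to integers, and only on average.

Section 2 contains the precise statements. Section 3 collects the background on harmonic Maass forms, twisted $L$-functions, and the Shimura correspondence. The proofs occupy Section 4.

\section{Statement of Results}

\begin{rem}\label{conv}
We write $q=e^{2\pi i\tau}$ with $\tau=x+iy\in\Hh$, and $\theta=\sum_{n\in\Z}q^{n^2}$. Unless a weight is specified, a \emph{meromorphic modular form} is $\theta$ times a modular function for some $\Gamma(N)$. It is a \emph{modular form} if it has no poles in $\Hh$, and a \emph{holomorphic} one if it is also bounded at all cusps.

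Let $\cS$ be the space of cusp forms that transform like $\theta^3$ under some $\Gamma(N)$. Let $\Theta\subset\cS$ be the span of the series $\sum_{n\equiv a\,(b)}nq^{tn^2}$ with $t\in\Q_{>0}$. A series $f\in\C((q^{1/w}))$, convergent on $\Hh$, is a \emph{mock modular form} with \emph{shadow} $g=\sh(f)\in\cS$ if
\[
\widehat f(\tau):=f(\tau)+\int_y^\infty \frac{g(-x+iv)}{\sqrt{v+y}}\,dv
\]
transforms like $\theta$ under some $\Gamma(N)$ and grows at most exponentially at the cusps. From now on a \emph{mock theta function} is a mock modular form with shadow in $\Theta$. The shadow may be zero.
\end{rem}

Here is the uniform version of condition (ii).

\begin{defi}\label{unif}
A series $F\in\C((q^{1/w}))$, convergent on $\Hh$, satisfies \emph{Ramanujan's condition with exponent $\alpha$} if there are $N_0\geq1$, $C>0$, and modular forms $M_d$ with rational coefficients, one for each $d\mid N_0$, such that
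\begin{equation}\label{U}
\bigl|F(\tau)-M_{(k,N_0)}(\tau)\bigr|\leq Cy^{-\alpha}\qquad\text{whenever } |k\tau-h|^2\leq 2y,
\end{equation}
for all coprime integers $h$ and $k\geq1$.
\end{defi}

The region in \eqref{U} is the disc of radius $k^{-2}$ tangent to the real line at $h/k$. Our main result is the following.

\begin{thm}\label{main}
Let $F\in\Z((q^{1/w}))$ satisfy Ramanujan's condition with an exponent $\alpha\in(\frac14,\frac38)$. Then
\[
F=f+S,
\]
where $f$ is a mock theta function whose coefficients are rational with bounded denominators, and $S=\sum s(n)q^n$ satisfies $\sum_{n\leq X}|s(n)|^2\ll X^{2\alpha}$. In particular, $F$ and $f$ have the same $n$-th coefficient for all but $O(X^{2\alpha})$ exponents $n\leq X$.
\end{thm}

Conversely, every rational mock theta function satisfies the hypothesis, with room to spare.

\begin{prop}\label{converse}
A mock theta function with rational coefficients satisfies Ramanujan's condition with exponent $\frac14$.
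\end{prop}

\begin{exmp}
Let $F=q^{-1/24}\sum_{n\geq0}q^{n^2}/(-q;q)_n^2$ and $b=q^{-1/24}(q;q^2)_\infty\sum_{n\in\Z}(-1)^nq^{n^2}$. Ramanujan's choice is $N_0=4$, $M_1=0$, $M_2=-b$, $M_4=b$ (see \cite{for}). By \eqref{disc} and \eqref{nonhol} below, it gives the exponent $\frac14$.
\end{exmp}

\begin{rem}
For the exponent $\frac14$, Theorem \ref{main} leaves $O(X^{1/2+\varepsilon})$ exceptional coefficients. This is optimal apart from the $\varepsilon$. Indeed, the false theta function $\sum_{n\geq1}\left(\frac{-4}{n}\right)q^{n^2}$ is a multiple of $\int_y^\infty g(x+iv)(v-y)^{-1/2}dv$ with $g\in\Theta$. It is therefore $O(y^{-1/4})$ and can be added to $F$.
\end{rem}

The size of the exponent matters, and condition (ii) alone is not enough.

\begin{prop}\label{fail}
There are $F\in\Z((q))$ and rational modular forms $M_d$ such that \eqref{U} holds for every $\alpha>\frac12$ and $F-M_{(k,N_0)}$ is radially bounded at every $h/k$, but $F$ is not the sum of a mock theta function and a series with polynomially bounded coefficients.
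\end{prop}

We deduce Theorem \ref{main} from a statement about coefficients modulo one, in the spirit of Pisot's theorem on powers of a real number. A mock modular form $f$ has \emph{rational singularities} if $\widehat f-M$ is bounded at every cusp for some meromorphic modular form $M$ with rational coefficients. Let $\|z\|$ be the distance from $z\in\C$ to $\Z$.

\begin{thm}\label{pisot}
Let $f=\sum c(n)q^n$ be a mock modular form with rational singularities. If
\begin{equation}\label{near}
\sum_{0<n\leq X}\|c(n)\|^2\ll X^{3/4-\delta}
\end{equation}
for some $\delta>0$, then $f$ is a mock theta function.
\end{thm}

The proof has four steps. We first transfer \eqref{near} to the form which Bruinier and Ono attach to a weight two newform $G$. Next, Hecke congruences show that most of its twisted Borcherds products can be corrected so that most of their initial exponents are integers. An effective algebraicity criterion then shows that the correction is trivial. Finally, this forces too many central derivatives of twists of $G$ to vanish.

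\section{Definitions and Useful Facts}

We use two results of Bruinier and Funke (\cite{bf}, Propositions 3.5 and 3.11, whose proofs apply to any representation with finite image). Arbitrary polar parts at the cusps are realized by some $\widehat f$. If $\widehat f$ is bounded at all cusps, then $\sh(f)=0$. We also use the theorem of Serre and Stark \cite{ss} that every holomorphic modular form is a finite combination of series $\sum_{n\equiv a\,(b)}q^{tn^2}$.

A \emph{scaling} is a map $f(\tau)\mapsto f(t\tau)$ with $t\in\Q_{>0}$. If $\mathcal P\subset\Q$ is a finite union of arithmetic progressions, the \emph{sieve} $f|\mathcal P$ keeps the terms with exponent in $\mathcal P$. It is a finite linear combination of rational translates of $f$. Hence sieves and scalings preserve the $\Q$-vector space of forms with rational singularities, and $\sh(f|\mathcal P)=\sh(f)|(-\mathcal P)$.

\begin{lem}\label{rat}
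Let $f,f_1,\dots,f_s$ have rational singularities.
\begin{itemize}
\item[(a)] The space of $\lambda\in\C^s$ with $\sum\lambda_i\sh(f_i)=0$ is spanned by rational vectors.
\item[(b)] If $\sh(f)=0$, then $f$ is the sum of a holomorphic modular form and a modular form whose coefficients are rational with bounded denominators.
\end{itemize}
\end{lem}

\begin{proof}
Every $\sigma\in\operatorname{Aut}(\C)$ acts, through the coefficients, on the modular functions of a given level (\cite{shb}, Chapter 6). So it acts on meromorphic modular forms $h$. Now $h$ has no poles in $\Hh$ if and only if $h/\theta$ is integral over $\C[j]$. It is bounded at all cusps if and only if $h^8/E_4$ is integral over the local ring of $\C(j)$ at $j=\infty$. Thus $\sigma$ preserves both properties. In particular, the modular forms of a given level are spanned by those with rational coefficients, and so are the holomorphic ones.

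Let $M_i$ belong to $f_i$, and suppose that $h=\sum\lambda_if_i$ has zero shadow. Then $h-\sum\lambda_iM_i$ is bounded at all cusps. Hence so are $h^\sigma-\sum\sigma(\lambda_i)M_i$ and $h^\sigma-\sum\sigma(\lambda_i)\widehat f_i$. It follows that $\sum\sigma(\lambda_i)\sh(f_i)=0$, which proves (a).

In (b), the same argument shows that $f^\sigma-f$ is holomorphic for all $\sigma$. So $f$ is rational after subtracting a holomorphic form. To bound its denominators, multiply by $\theta$ and a large power of $\eta^{24}$, and apply \cite{shb}, Theorem 3.52.
\end{proof}

Let $\rho_N$ be the Weil representation on $\C[\Z/2N\Z]$. The holomorphic part of a weight $1/2$ harmonic Maass form for $\rho_N$ with cuspidal shadow will be written as
\[
\mathbf f=(f_\mu)_{\mu\bmod 2N},\qquad f_\mu=\sum_{n\equiv\mu^2\,(4N)}c_{\mathbf f}(n,\mu)q^{n/4N}.
\]
Its \emph{polar coefficients} are those with $n<0$. If they are real, then averaging with the conjugate series gives a form with the same polar part and with real coefficients.

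\begin{lem}\label{vec}
Let $\mathbf f$ be such a form for $\rho_N$ or $\overline\rho_N$, with rational polar coefficients. Then each $f_\mu$ has rational singularities. If the constant terms are rational too, then $M$ can be chosen so that $\widehat f_\mu-M$ vanishes at all cusps.
\end{lem}

\begin{proof}
There are no holomorphic forms of negative weight. By Serre duality (\cite{bor}, Theorem 3.1), some weakly holomorphic $\mathbf W$ of weight $9/2$ therefore agrees with $E_4\mathbf f$ in all terms of negative, respectively non-positive, exponent. By \cite{mc} it can be chosen with rational coefficients. Take $M=W_\mu/E_4$.
\end{proof}

Li and Schwagenscheidt (\cite{ls}, Theorem 1.1) constructed, for every $N$, a form for $\overline\rho_N$ with integer coefficients whose shadow is a nonzero multiple of $(\sum_{n\equiv\mu\,(2N)}nq^{n^2/4N})_\mu$. We call the scalings of the components of these forms \emph{standard}. Their shadows span $\Theta$, and Lemma \ref{vec} applies to them in its stronger form.

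For a prime $p\nmid 2N$, the Hecke operator $T_p$ on forms for $\rho_N$ is normalized by
\begin{equation}\label{hecke}
c_{T_p\mathbf f}(n,\mu)=p\,c_{\mathbf f}(p^2n,p\mu)+\left(\tfrac np\right)c_{\mathbf f}(n,\mu)+c_{\mathbf f}(n/p^2,\mu/p)
\end{equation}
(cf.\ \cite{bo}, Section 7). It preserves integrality of the polar coefficients. Since it raises the pole order, we need a denominator bound that does not depend on this order.

\begin{lem}\label{den}
There is $D_0=D_0(N)\geq1$ such that every weakly holomorphic $\mathbf h$ of weight $1/2$ for $\rho_N$ with integral polar coefficients is the sum of a holomorphic form and a form with coefficients in $D_0^{-1}\Z$.
\end{lem}

\begin{proof}
Let $\theta_\mu=\sum_{n\equiv\mu\,(2N)}q^{n^2/4N}$, let $\vartheta$ be the Serre derivative, and put $\mathbf A=(\vartheta^i\theta_\mu)_{0\leq\mu,i\leq N}$. With $e=(N+1)(2N+1)$, the form $\det\mathbf A$ has weight $e/2$ and order $\sum\mu^2/4N=e/24$ at $\infty$. So it is a nonzero rational multiple of $\eta^e$. Hence $\mathbf A$ and $\mathbf A^{-1}$ have rational coefficients with bounded denominators. Moreover, the weakly holomorphic forms for $\rho_N$ are exactly the $\mathbf A\mathbf u$, where $u_i$ is weakly holomorphic of weight $-2i$ and level one.

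Write $\mathbf h=\mathbf A\mathbf u$. There are $s$ and $D_1$, depending only on $N$, such that the coefficients of $\mathbf u$ with exponent at most $-s$ lie in $D_1^{-1}\Z$. If $s$ is large, there are integral forms of weight $-2i$ with leading term $q^{-n}$ for every $n\geq s$. Subtracting their multiples, we reduce to the case that the pole order of $\mathbf h$ and the denominators of its polar coefficients are bounded in terms of $N$. Modulo holomorphic forms, these $\mathbf h$ make up a finitely generated group. Each generator has a representative $\mathbf A\mathbf u$ with rational $\mathbf u$, and the claim follows.
\end{proof}

Next we quote the results of Bruinier and Ono (\cite{bo}, Theorems 5.3, 6.1, 7.6, 7.8 and Lemma 7.3; see also \cite{bru}, Theorem 3.2). Let $\Delta>1$ be squarefree with $\Delta\equiv1\pmod{4N}$, let $\chi_\Delta=\left(\frac\Delta\cdot\right)$, and put
\[
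P_\Delta(t):=\prod_{b\bmod\Delta}\bigl(1-e^{2\pi ib/\Delta}t\bigr)^{\chi_\Delta(b)}=\exp\Bigl(-\sqrt\Delta\sum_{n\geq1}\chi_\Delta(n)\frac{t^n}{n}\Bigr).
\]

\begin{thm}[Bruinier--Ono]\label{BO}
\leavevmode
\begin{itemize}
\item[(a)] Let $\mathbf f$ be a form for $\rho_N$ with real coefficients and integral polar coefficients. Then
$\Psi_\Delta(\tau,\mathbf f)=\prod_{m\geq1}P_\Delta(q^m)^{c_{\mathbf f}(\Delta m^2,m)}$
continues to a meromorphic function of weight zero for $\Gamma_0(N)$ with a unitary character. Its divisor is a twisted Heegner divisor. It contains no cusp, its multiplicities are $O_{\mathbf f}(1)$, and it is supported on CM points of discriminants $n\Delta$, where $n<0$ runs through the polar part of $\mathbf f$.
\item[(b)] Let $G=\sum a_G(n)q^n$ be a normalized newform of weight two for $\Gamma_0(N)$ with root number $-1$ and coefficient field $K$. There is a form $\mathbf f_G$ for $\rho_N$, with polar coefficients in $K$, whose shadow is a nonzero multiple of the theta decomposition of the Jacobi newform attached to $G$ in \cite{sz}. The forms $T_p\mathbf f_G-a_G(p)\mathbf f_G$ are weakly holomorphic. If $c_{\mathbf f_G}(\Delta,1)$ is algebraic, then $L'(G\otimes\chi_\Delta,1)=0$.
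\end{itemize}
\end{thm}

For a multiple $Q$ of $8N$, let $\mathcal D(Y)$ be the set of squarefree $\Delta\equiv1\pmod Q$ in $(Y,2Y]$.

\begin{prop}\label{nonv}
For $G$ as in Theorem \ref{BO} (b), we have $L'(G\otimes\chi_\Delta,1)\neq0$ for $\gg_\varepsilon Y^{1-\varepsilon}$ elements $\Delta\in\mathcal D(Y)$ as $Y\to\infty$.
\end{prop}

This is essentially due to Iwaniec \cite{iw} and Perelli and Pomyka{\l}a \cite{pp}; see \cite{hl}, Section 2, for a recent treatment of the first moment. We recall the argument because $Q$ is arbitrary here.

\begin{proof}
For positive $d\equiv1\pmod Q$ put
\[
\Lambda(d)=2\sum_{n\geq1}\frac{a_G(n)}{n}\left(\frac dn\right)\int_{2\pi n/(d\sqrt N)}^\infty e^{-t}\,\frac{dt}t .
\]
For squarefree $d$ this equals $L'(G\otimes\chi_d,1)$. In general, for $d=\Delta b^2$, it is an integral of $L(G\otimes\chi_\Delta,1+s)$ over $\operatorname{Re}s=\varepsilon$, with the Euler factors at $b$ removed. Heath-Brown's large sieve \cite{hb} gives $\sum_{\Delta\leq Y}|L(G\otimes\chi_\Delta,1+s)|^2\ll Y^{1+\varepsilon}(1+|s|)^{O(1)}$ on this line. Hence $\sum_{\mathcal D(Y)}\Lambda(\Delta)^2\ll Y^{1+\varepsilon}$. By Cauchy's inequality it suffices to show that
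\[
\sum_{d\equiv1\,(Q)}\mu^2(d)\phi(d/Y)\Lambda(d)\sim cY\log Y,\qquad c\neq0,
\]
for a smooth, nonzero $\phi\geq0$ supported in $(1,2)$.

Insert $\mu^2(d)=\sum_{a^2\mid d}\mu(a)$. By the same bound, the terms with $a>A$ contribute $O(Y^{1+\varepsilon}/A)$. For $a\leq A$, write $n=n_1n_2$ with $n_1\mid Q^\infty$ and $(n_2,Q)=1$, and apply Poisson summation to $d/a^2$ modulo $Qn_2$.

A frequency $k\neq0$ is negligible unless $|k|Y^{1-\varepsilon}a^{-2}\leq n_2\leq Y^{1+\varepsilon}/n_1$. Evaluate the quadratic Gauss sums and detect the class of $n_2$ modulo $Q$ by characters. The Dirichlet series in $n_2$ becomes a combination of functions $L(G\otimes\xi,\frac32+s)$, with $\xi$ a character modulo $4Qk$, times Euler products that converge absolutely for $\operatorname{Re}s>-\frac12$. Moving to $\operatorname{Re}s=-\frac14$, we find that all $k\neq0$ together contribute $Y^{3/4}(AY^\varepsilon)^{O(1)}$. We take $A$ to be a small power of $Y$.

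For $k=0$ only squares $n_2$ remain. After completing the sum over $a$, the relevant Dirichlet series is a positive multiple of
\[
\prod_{p\mid Q}L_p(G,1+s)\prod_{p\nmid Q}\Bigl(1+\frac p{p+1}\sum_{j\geq1}\frac{a_G(p^{2j})}{p^{2j(1+s)}}\Bigr).
\]
This is $L(\operatorname{Sym}^2G,2+2s)$ times a product that converges absolutely for $\operatorname{Re}s>-\frac14$. All local factors are positive at $s=0$, so the series does not vanish there. The Mellin transform of the weight has a double pole at $s=0$, which gives the main term.
\end{proof}

Finally, we need Waldspurger's description \cite{wa1,wa2} of $\cS$ as a representation of the metaplectic cover of $\operatorname{SL}_2(\A_f)$. Let $\psi$ be the standard character of $\A/\Q$, with $\psi_\infty(t)=e^{2\pi it}$, and let $\psi_\nu(t)=\psi(\nu t)$.
\begin{itemize}
\item[(W1)] The space $\cS$ is a multiplicity-free sum of irreducible representations $\sigma=\otimes_p\sigma_p$. We have $\cS=\Theta\oplus\bigoplus_G\cS[G]$, where $G$ runs through the newforms of weight two and trivial character. A form in $S_{3/2}(M,\omega)$ lies in $\cS[G]$ if and only if $T(p^2)$ acts on it by $\omega(p)a_G(p)$ for almost all $p$. On $\Theta$ the eigenvalues have absolute value $p+1$. Scalings preserve $\Theta$ and permute the $\cS[G]$.
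\item[(W2)] The $\sigma_p$ occurring in $\cS[G]$ lie in a packet $\{\sigma_p^+\}$ or $\{\sigma_p^+,\sigma_p^-\}$ that depends only on $G$ and $p$. For each $\nu\in\Q_p^\times$, exactly one member has a nonzero $\psi_\nu$-Whittaker functional, which is unique up to scalars. For $\nu=-1$ this member is $\sigma_p^+$. A spherical $\sigma_p$, with $p$ odd, is alone in its packet.
\item[(W3)] If $\otimes_p\sigma_p^{\epsilon_p}$ occurs in $\cS[G]$, then $G$ has root number $-\prod_p\epsilon_p$. The extra sign comes from the real place.
\end{itemize}
In this notation, the shadows of the components of $\mathbf f_G(4N\tau)$ lie in $\cS[G]$.

\section{Step-by-Step Analysis}

\subsection{From roots of unity to coefficients}
Let $f$ be a mock modular form and $M$ a modular form. If $\gamma\in\operatorname{SL}_2(\Z)$ sends $\infty$ to $h/k$ and $\tau'=\gamma^{-1}\tau$, then $\operatorname{Im}\tau'=y/|k\tau-h|^2$ and
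\begin{equation}\label{disc}
|(\widehat f-M)(\tau)|=|k\tau-h|^{-1/2}\,\bigl|\bigl((\widehat f-M)|_{1/2}\gamma\bigr)(\tau')\bigr|.
\end{equation}
Only finitely many functions of $\tau'$ occur on the right, and $\operatorname{Im}\tau'\geq\frac12$ on the disc in \eqref{U}. Also, a cusp form of weight $3/2$ is $O(y^{-3/4})$, so
\begin{equation}\label{nonhol}
\widehat f-f\ll y^{-1/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{pisot}]
For $d\mid N_0$, the cusps $h/k$ with $(k,N_0)=d$ form a $\Q$-rational divisor $\mathcal C_d$ on $X_0(N_0)$. Choose $u_d\in\Q(X_0(N_0))$ congruent, to high order, to $1$ along $\mathcal C_d$ and to $0$ at the other cusps. Then $M=\sum u_dM_d$ has rational coefficients. Choose a mock modular form $f_1=\sum c(n)q^n$ with the same polar parts as $M$ at the cusps. It has rational singularities, and $\widehat f_1-M_d$ is bounded at the cusps in $\mathcal C_d$. By \eqref{U}, \eqref{disc}, and \eqref{nonhol},
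\[
F-f_1\ll y^{-\alpha}+|k\tau-h|^{-1/2}
\]
on the disc at $h/k$. For $y\leq1$, Dirichlet's theorem shows that the discs with $k\leq y^{-1/2}$ cover the line $\operatorname{Im}\tau=y$. Integrating over a period, we get
\[
\int|F-f_1|^2\,dx\ll y^{-2\alpha}+\sum_{k\leq y^{-1/2}}k\cdot\frac{\log(2/y)}k\ll y^{-2\alpha}.
\]
Write $F=\sum a(n)q^n$. Parseval's identity at $y=1/X$ gives $\sum_{n\leq X}|a(n)-c(n)|^2\ll X^{2\alpha}$. Since $a(n)\in\Z$ and $2\alpha<\frac34$, Theorem \ref{pisot} yields $\sh(f_1)\in\Theta$.

By Lemma \ref{rat} (a), some rational combination of standard forms has the same shadow as $f_1$. By Lemma \ref{rat} (b), we then have $f_1=f+\theta_1$, where $f$ is a mock theta function with rational coefficients and bounded denominators, and $\theta_1$ is a holomorphic modular form. The coefficients of $\theta_1$ are bounded, and $O(\sqrt X)$ of those up to $X$ are nonzero. So $S=F-f$ satisfies the stated bound. Its coefficients have bounded denominators, which gives the last assertion.
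\end{proof}

\subsection{The converse and the counterexample}

\begin{proof}[Proof of Proposition \ref{converse}]
Write $f$ as a complex linear combination of standard forms and rational modular forms. Applying a $\Q$-linear retraction $\C\to\Q$ to the coefficients, we may assume that the combination is rational. By Lemma \ref{vec}, $\widehat f-M$ vanishes at all cusps for some meromorphic $M$ with rational coefficients.

Choose a nonzero $P\in\Q[j]$ such that $PM$ has no poles in $\Hh$, and let $N_0>1$. For $d\mid N_0$, remove from $X_0(N_0)$ a rational cusp outside $\mathcal C_d$. By the Chinese remainder theorem, there is a regular function $v_d$ on this affine curve, defined over $\Q$, that is congruent to $1/P$ to high order along $\mathcal C_d$. Put $M_d=v_dPM$. Then $\widehat f-M_d$ decays exponentially at the cusps in $\mathcal C_d$. As $|k\tau-h|^{-1/2}=y^{-1/4}(\operatorname{Im}\tau')^{1/4}$, the claim follows from \eqref{disc} and \eqref{nonhol}. Since the shadow decays at $h/k$, we also see that $f-M_d$ is radially bounded there.
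\end{proof}

\begin{proof}[Proof of Proposition \ref{fail}]
Let $G$ be the newform of level $37$ with root number $-1$. A multiple of $\mathbf f_G$ can be chosen with real coefficients, integral polar part, and no constant term (\cite{bru}, Section 1). Let $f$ be the sum of its components at $148\tau$. Then $\sh(f)\notin\Theta$. Lemma \ref{vec} and the preceding proof give rational forms $M_d$ for which $f$ satisfies \eqref{U} with $\alpha=\frac14$ and the differences are radially bounded. Put
\[
F=f+\sum_{n\geq1}r_nq^n(q;q)_{\kappa(n)},\qquad\kappa(n)=\lfloor\log\log(n+20)\rfloor.
\]
We choose $r_1,r_2,\ldots\in[-1,1]$ in turn, so that the $n$-th coefficient of $F$ is an integer, rounding up or down at random with conditional mean zero.

On $|q|\leq1$ we have $(q;q)_{\kappa(n)}\ll\log(n+1)$. Apply Azuma's inequality at $X^2$ equally spaced points of the unit circle. It shows that, almost surely, the partial sums over $n\leq X$ are $O(X^{1/2}\log^2X)$ uniformly on $|q|\leq1$. Hence $F-f\ll y^{-1/2-\varepsilon}$.

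At a root of unity of order $k$, the polynomial $(q;q)_{\kappa(n)}$ contains the factor $(1-q^k)(1-q^{2k})$ for all large $n$. So $F-f$ is radially bounded there. Finally, if $F$ had the excluded shape, then $f$ would have the same polar parts as a mock theta function, and hence the same shadow.
\end{proof}

\subsection{Isolating a newform}
We turn to Theorem \ref{pisot}. Let $\mathcal I$ be the set of forms with rational singularities of which some nonzero integer multiple satisfies \eqref{near} for some $\delta>0$. It is a $\Q$-vector space, stable under sieves and scalings. By Lemma \ref{rat} (b), it contains every form with rational singularities and zero shadow. Let $V\subset\cS$ be the complex span of $\sh(\mathcal I)$. We must prove that $V\subset\Theta$.

Multiplication by an irrational number need not preserve \eqref{near}. The next lemma lets us pass to eigenforms nevertheless.

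\begin{lem}\label{descent}
Let $f_1,\dots,f_s$ have rational singularities, and let $\beta_1,\dots,\beta_s\in\C$ be linearly independent over $\Q$. If $\sum\beta_i\sh(f_i)\in V$, then every $f_i$ lies in $\mathcal I$.
\end{lem}

\begin{proof}
We have a relation $\sum\beta_i\sh(f_i)=\sum\lambda_j\sh(f_j')$ with $f_j'\in\mathcal I$. By Lemma \ref{rat} (a), it stays valid when a $\Q$-linear map $\C\to\Q$ is applied to its coefficients. Take a map that sends one $\beta_i$ to $1$ and the others to $0$.
\end{proof}

Let $\cA_Q$ be the set of integers congruent to the square of a unit modulo $Q$.

\begin{prop}\label{isolate}
Let $V\not\subset\Theta$ be a subspace of $\cS$ that is stable under sieves and scalings. Then there is a newform $G$ with root number $-1$ such that every $g\in\cS[G]$ satisfies $g|(-\cA_Q)\in V$ for all sufficiently divisible $Q$.
\end{prop}

\begin{proof}
Say that two forms have the same \emph{germ} at $\nu\in\A_f^\times$ if their coefficients agree at all rational exponents in a neighborhood of $\nu$ in $\A_f$. The germ is the image in the $\psi_\nu$-twisted Jacquet module. By (W1) and (W2), the germs of $\cS[G]$ at $\nu$ therefore form a space of dimension at most one.

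\emph{Step 1.} After scaling, $V$ contains a form $g\notin\Theta$ on some $\Gamma_1(M)$. Write $g=\sum g_j$, where $g_j\in S_{3/2}(M,\omega_j)$ has eigenvalue $\lambda_j(p)$ under $T(p^2)$ for all $p\nmid M$. Enlarging $M$ and merging terms, we may assume that any two of the systems $(\omega_j(p),\lambda_j(p))_p$ differ at infinitely many primes. We may also assume that $0\neq g_1\in\cS[G_1]$ for some $G_1$. We claim that, at every $\nu\in\A_f^\times$, the germ of $g_1$ is the germ of an element of $V$.

Let $p\nmid M$ be such that $\nu_p$ is a unit. The operator $U(p^{2e})$ is a sieve followed by a scaling. By the Hecke recursion \cite{sh}, it multiplies the germ of $g_j$ by the coefficient $A_j(p^e)$ of $t^e$ in
\[
\frac{1-s_jt}{1-\lambda_j(p)t+s_j^2pt^2},\qquad s_j=\omega_j(p)\left(\frac{-\nu_p}p\right).
\]
For $j=1$ this fraction is in lowest terms by the Weil bound. So the fraction for $j\neq1$ can equal it only if $(\omega_j(p),\lambda_j(p))=(\omega_1(p),\lambda_1(p))$. Hence there are distinct primes $p_j$ and exponents $e_j$ with $A_j(p_j^{e_j})\neq A_1(p_j^{e_j})$. Applying $\prod_{j\neq1}\bigl(U(p_j^{2e_j})-A_j(p_j^{e_j})\bigr)$ to $g$, we obtain an element of $V$ whose germ is a nonzero multiple of that of $g_1$.

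\emph{Step 2.} Let $g_1'$ be a nonzero projection of $g_1$ to an irreducible constituent $\sigma$, and let $n_0$ be an exponent occurring in $g_1'$. Enlarge $M$ so that $8n_0\mid M$. Choose a prime $p_0\equiv-1\pmod M$ and put $t_0=n_0p_0$. We claim that $g_1'$, and hence $g_1$, has a nonzero germ at every $\nu\in-t_0(\widehat\Z^\times)^2$.

The form $g_1'$ is the tensor product of a vector $v_M\in\otimes_{p\mid M}\sigma_p$ and of spherical vectors. The $\psi_{n_0}$-Whittaker functional does not vanish on $v_M$. Since $g_1'$ has a nebentypus, $v_M$ is an eigenvector of the compact diagonal torus. As $\nu_p\in n_0(\Z_p^\times)^2$ for $p\mid M$, the $\psi_\nu$-functional does not vanish on $v_M$ either. For $p\nmid M$, the spherical $\psi_{\nu_p}$-Whittaker function is not identically zero by (W2). Because $\operatorname{ord}_p\nu_p\in\{0,1\}$, the Hecke recursion makes all its values multiples of its value at the identity. So this value is nonzero, and the claim follows.

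\emph{Step 3.} The form $g_1(\tau/t_0)$ lies in some $\cS[G]$. At each point of the compact set $\Sigma=-(\widehat\Z^\times)^2$, its germ is nonzero and comes from $V$. Taking $\nu=-1$ in (W2) and (W3), we see that $G$ has root number $-1$. By the dimension bound, the germ of any $g\in\cS[G]$ at any point of $\Sigma$ comes from $V$. Thus $\Sigma$ is covered by the closures of finitely many progressions $\mathcal P$ with $g|\mathcal P\in V$. For sufficiently divisible $Q$, each residue class modulo $Q$ in $-\cA_Q$ lies in one of them. Sieving once more and adding completes the proof.
\end{proof}

\subsection{Correcting the coefficients}
From now on we assume that $V\not\subset\Theta$, and we take $G$ from Proposition \ref{isolate}. Let $N$ be its level and $K$ its totally real coefficient field, with integral basis $\beta_1,\dots,\beta_s$. Up to a holomorphic form, a positive integer multiple of $\mathbf f_G$ equals $\sum\beta_i\mathbf f_i$, where the $\mathbf f_i$ have real coefficients and integral polar coefficients. By Proposition \ref{isolate} and Lemma \ref{descent}, there is a multiple $Q$ of $8N$ such that all $f_{i,\mu}(4N\tau)|\cA_Q$ lie in $\mathcal I$.

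Put $\mathbf f=\sum\beta_i\otimes\mathbf f_i$. Its coefficients $c(n,\mu)$ lie in $K\otimes\R$. We give this algebra the maximum norm over the embeddings of $K$, so that nonzero elements of $\cO_K$ have norm at least $1$. Multiplying by an integer, we may assume that the polar coefficients lie in $D_0\cO_K$ and that
\begin{equation}\label{H1}
\sum_{\substack{0<n\leq X\\ n\in\cA_Q}}\sum_\mu\operatorname{dist}\bigl(c(n,\mu),\cO_K\bigr)^2\ll X^{3/4-\delta}
\end{equation}
for some $\delta\in(0,\frac14)$. All these data are now fixed, and $Y$ is large.

Let $\Delta\in\mathcal D(Y)$ and $\chi=\chi_\Delta$. Below, $m$ and $m'$ are positive integers coprime to $Q$. Write
\[
c(\Delta m^2,m)=a(m)+r(m)
\]
with $a(m)\in\cO_K$ and $|r(m)|$ minimal. Define a multiplicative function $A(m)\in\cO_K$ by
\[
\sum_{e\geq0}A(p^e)t^e=\frac{1-\chi(p)t}{1-a_G(p)t+pt^2}.
\]

\begin{lem}\label{cong}
If $(m,m')=1$, then $m'r(mm')-A(m')r(m)\in\cO_K$.
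\end{lem}

\begin{proof}
Define operators $\mathcal T_{m'}$ in the same way as $A(m')$, with $T_p$ in place of $a_G(p)$. For $p^2\nmid n$ and any form $\mathbf h$, put $x_e(\mathbf h)=p^ec_{\mathbf h}(p^{2e}n,p^e\mu)$. Then \eqref{hecke} says that $x_0\circ T_p=x_1+\left(\frac np\right)x_0$ and $x_e\circ T_p=x_{e+1}+px_{e-1}$ for $e\geq1$. It follows that
\[
c_{\mathcal T_{m'}\mathbf f}(\Delta m^2,m)=m'c(\Delta m^2m'^2,mm').
\]
By Theorem \ref{BO} (b) and Lemma \ref{rat} (a), the coordinates of $\mathcal T_{m'}\mathbf f-A(m')\mathbf f$ in the basis $(\beta_i)$ are weakly holomorphic. Their polar coefficients lie in $D_0\Z$. For large $\Delta$, holomorphic forms have no terms with index $\Delta m^2$. So the coefficient at $(\Delta m^2,m)$ lies in $\cO_K$ by Lemma \ref{den}. Subtracting the integral parts gives the claim.
\end{proof}

In particular, $E(m):=mr(m)-A(m)r(1)$ lies in $\cO_K$. We define the \emph{corrected coefficients}
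\begin{equation}\label{star}
c^*(m):=c(\Delta m^2,m)-\frac{A(m)}m\,r(1)=a(m)+\frac{E(m)}m\in\frac1m\cO_K.
\end{equation}

\begin{prop}\label{correct}
Let $Z=Y^{1/2+\delta}$. For all but $O(Y^{1-\delta})$ elements $\Delta\in\mathcal D(Y)$, we have
\[
\sum_{\substack{m\leq Z\\ c^*(m)\notin\cO_K}}\frac{\log m}m\leq Y^{-\delta/2}.
\]
\end{prop}

\begin{proof}
Fix a prime $\mathfrak p$ of $K$ above $2$. Let $\mathcal L$ be the set of primes $\ell\nmid Q$ with $7\leq\ell\leq\log^2Y$ and $a_G(\ell)\in\mathfrak p$. Chebotarev's theorem, applied to the Galois representation of $G$ modulo $\mathfrak p$, gives $\sum_{\ell\in\mathcal L}\log\ell\gg\log^2Y$.

Call $m$ \emph{good} for $\Delta$ if $|r(m\ell)|\leq(\log Y)^{-3}$ for $\ell=1$ and for all $\ell\in\mathcal L$, and \emph{bad} otherwise. An integer $\Delta k^2$ determines $\Delta$ and $k$. So by \eqref{H1}, the number of pairs $(\Delta,m)$ with $m\leq T$ bad is at most $(\log Y)^{O(1)}(YT^2)^{3/4-\delta}$. Summing dyadically, we get
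\[
\sum_{\Delta\in\mathcal D(Y)}\ \sum_{m\leq Z\text{ bad}}\frac{\log 2m}m\ll(\log Y)^{O(1)}Y^{3/4-\delta}Z^{1/2-2\delta}\ll Y^{1-3\delta/2}.
\]
Hence the inner sum is at most $Y^{-\delta/2}$ for all but $O(Y^{1-\delta})$ values of $\Delta$. For these values, $1$ is good. It remains to show that $E(m)=0$ if $1$ and $m\leq Z$ are both good.

Let $\ell\in\mathcal L$ with $\ell\nmid\Delta m$. Then $A(\ell)=a_G(\ell)\mp1$ is nonzero, and $|A(\ell)|\leq2\sqrt\ell+1<\ell$. By Lemma \ref{cong}, the number $\ell r(m\ell)-A(\ell)r(m)$ lies in $\cO_K$. It has size at most $2/\log Y$, so it vanishes. This means that $E(m\ell)=A(\ell)E(m)$. The same argument for $m=1$ gives $E(\ell)=0$. Now we use Lemma \ref{cong} with the roles of $m$ and $\ell$ exchanged:
\[
A(\ell)E(m)=E(m\ell)-A(m)E(\ell)=\ell\bigl(mr(m\ell)-A(m)r(\ell)\bigr)\in\ell\cO_K.
\]
Since $0<|N_{K/\Q}A(\ell)|<\ell^s$, the prime $\ell$ divides $N_{K/\Q}E(m)$. Thus every $\ell\in\mathcal L$ divides the integer $\Delta m\,N_{K/\Q}E(m)$. This integer has size $Y^{O(1)}$, so it is zero.
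\end{proof}

\subsection{An effective algebraicity criterion}
Proposition \ref{correct} controls only finitely many exponents of each Borcherds product. We therefore need a finite version of the algebraicity criteria of Chudnovsky and Chudnovsky \cite{cc}, Andr\'e \cite{an}, and Bost \cite{bost}. The gain from uniformization is used as by Calegari, Dimitrov, and Tang \cite{cdt}. The counting argument is the box principle of Perelli and Zannier \cite{pz}, as revived in \cite{cdt2}.

Let $\cX$ be a modular curve $X_1(N')$ of genus at least two. Fix a Riemannian metric on $\cX$ and a norm on its holomorphic differentials.

\begin{prop}\label{crit}
There are constants $\kappa,C>0$, depending only on $\cX$, with the following property. Let $B\geq1$, let $\cO$ be the ring of integers of a real quadratic field, and let $\Phi\in1+q(\cO\otimes\Q)[[q]]$ have Galois conjugate $1/\Phi$. Assume the following.
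\begin{itemize}
\item[(i)] We have $\Phi=\Psi\exp\int_\infty\Omega$, where $\Omega$ is a holomorphic differential of norm at most $B$, and $\Psi$ is a multivalued meromorphic function on $\cX$ with single-valued $|\Psi|$. The divisor $\sum m_zz$ of $\Psi$ satisfies $\sum|m_z|\bigl(1+|\log\operatorname{dist}(z,\infty)|\bigr)\leq B$.
\item[(ii)] For $0\leq n\leq CB$ there are positive integers $d_n\leq e^{\kappa n}$, each dividing the next, such that the $n$-th coefficient of $\Phi^i$ lies in $d_n^{-1}\cO$ for all $i\geq0$.
\end{itemize}
Then $\Omega=0$.
\end{prop}

\begin{proof}
\emph{Uniformization.} The natural map from the disc $|q|<1$ to $\cX$ lifts to the universal covering disc, with $0$ mapped to $0$. The lift is not surjective, because the other cusps are missed. By the Schwarz lemma, its derivative at $0$ has absolute value less than one. Shrinking the covering disc slightly, we obtain a locally biholomorphic map $\varphi$ from a neighborhood of $|t|\leq1$ to $\cX$ with
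\[
\varphi(0)=\infty,\qquad q(\varphi(t))=Rt+O(t^2),\qquad R>1.
\]
We put $\kappa=\frac12\log R$.

Let $\mathcal G$ be a Green function on $\cX$, so that $\mathcal G(P,z)=\log\operatorname{dist}(P,z)+O(1)$. Then $\log|\Psi(P)|=\sum m_z(\mathcal G(P,z)-\mathcal G(\infty,z))$. Fix a closed disc of radius larger than $1$ on which $\varphi$ is defined. For $|t|\leq1$, compactness gives $\mathcal G(\varphi(t),z)=\sum\log|t-t'|+O(1)$, where $t'$ runs through the boundedly many preimages of $z$ in that disc.

Let $\Phi_2=\prod(1-t/t')$, taken over the poles of $\Phi\circ\varphi$ in that disc, and let $\Phi_1=\Phi_2\cdot(\Phi\circ\varphi)$. Both functions are holomorphic and equal $1$ at $t=0$. By (i), they are bounded by $e^{O(B)}$ on $|t|\leq1$. Likewise, for $\xi=1/j\in q+q^2\Z[[q]]$, write $\xi\circ\varphi=\xi_1/\xi_2$ with fixed functions $\xi_1,\xi_2$ holomorphic on $|t|\leq1$ and $\xi_2(0)=1$.

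\emph{The auxiliary function.} Let $D$ be a constant to be chosen, and let $L=\lceil DB\rceil$. Consider the $2^{DL^2}$ expressions
\[
\sum_{0\leq i<D}\ \sum_{0\leq l<L}p_{il}\,\xi^l\Phi^i,\qquad p_{il}\in\{0,\dots,2^L-1\}.
\]
Suppose that the difference of two of them is $W=bq^n+O(q^{n+1})$ with $n\leq CB$. The function $\xi_2^L\Phi_2^D\cdot(W\circ\varphi)$ is holomorphic on $|t|\leq1$. It is bounded there by $e^{C_1L}$, where $C_1$ does not depend on $D$. Cauchy's inequality gives $|b|\leq e^{C_1L}R^{-n}$. Exchanging $\Phi_1$ and $\Phi_2$ gives the same bound for the conjugate of $b$.

So $d_nb\in\cO$ has both conjugates bounded by $\varrho_n=e^{C_1L}R^{-n/2}$. There are at most $(2\varrho_n+1)^2$ such numbers, and only zero if $\varrho_n<1$. Choosing the coefficients one after the other, we see that our expressions have at most
\[
\prod_{n:\ \varrho_n\geq1}(3\varrho_n)^2\leq e^{C_2L^2}
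\]
distinct truncations at order $CB$. Here $C_2$ depends on neither $C$ nor $D$. Fix $D>C_2/\log2$. Then some $W=\sum_{i<D}P_i(\xi)\Phi^i$, with polynomials $P_i$ of degree less than $L$ that are not all zero, vanishes to order greater than $CB$.

\emph{The zero estimate.} Suppose that $\Phi$ is transcendental over $\C(\cX)$. Then the nonzero summands of $W$ are linearly independent over $\C$. Their Wronskian with respect to $\partial=\xi\,d/d\xi$ is nonzero and vanishes to order greater than $CB$ at $\infty$. It equals a power of $\Phi$ times the determinant of the rational functions $(\partial+i\,\partial\Phi/\Phi)^eP_i(\xi)$, where $e<D$.

The differential $d\Phi/\Phi$ has at most $B$ poles, all simple. Hence there is an effective divisor $\mathfrak E$ of degree $O(B)$ such that every entry has polar divisor at most $L(\xi)_\infty+D\mathfrak E$. The determinant therefore has degree $O(DL+D^2B)=O(B)$. This is a contradiction if $C$ is large.

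So $\Phi$ is algebraic. Its finitely many branches are constant multiples of one another, so $|\Phi|$ is single-valued. Then $\operatorname{Re}\int_\infty\Omega$ is a single-valued harmonic function on $\cX$, and $\Omega=0$.
\end{proof}

\subsection{Vanishing of central derivatives}

\begin{proof}[Proof of Theorem \ref{pisot}]
We keep the assumption $V\not\subset\Theta$ and the notation of Section 4.4. Let $\Delta$ satisfy the conclusion of Proposition \ref{correct}. We show that $r(1)=0$. A subscript $i$ denotes the coordinate at $\beta_i$.

Let $\cO$ be the ring of integers of $\Q(\sqrt\Delta)$, and put
\[
P(t)=\prod_{d\mid Q}P_\Delta(t^d)^{\mu(d)\chi(d)Q/d}=\exp\Bigl(-Q\sqrt\Delta\sum_{(n,Q)=1}\chi(n)\frac{t^n}n\Bigr).
\]
The first expression shows that $P\in1+t\cO[[t]]$. The second shows that its conjugate is $1/P$. We apply Proposition \ref{crit} to
\[
\cX=X_1(NQ^2),\qquad B=Y^{1/2+\delta/2},\qquad\Phi=\prod_{(m,Q)=1}P(q^m)^{c^*(m)_i}.
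\]

\emph{Condition (i).} For $(n,Q)=1$ we have $\sum_{m\mid n}\chi(n/m)A(m)=a_G(n)$. Taking logarithms and using \eqref{star}, we find that $\Phi=\Psi\exp\int_\infty\Omega$, where
\[
\Psi(\tau)=\prod_{d\mid Q}\ \prod_{b\bmod d}\Psi_\Delta\Bigl(\tau+\frac bd,\mathbf f_i\Bigr)^{\mu(d)Q/d},\qquad
\Omega=Q\sqrt\Delta\sum_{(n,Q)=1}\bigl(r(1)a_G(n)\bigr)_i\,q^n\frac{dq}q.
\]
The differential $\Omega$ is a combination of the sieved conjugates of $G$, with coefficients $O(\sqrt Y)$. So it is holomorphic on $\cX$ and has norm at most $B$. By Theorem \ref{BO} (a), $|\Psi|$ is single-valued on $\cX$.

For $z\in\Hh$, let $\operatorname{ht}(z)$ be the largest imaginary part in the $\operatorname{SL}_2(\Z)$-orbit of $z$. Then $1+|\log\operatorname{dist}(z,\infty)|\ll\operatorname{ht}(z)$ and $\operatorname{ht}(z+b/d)\leq d^2\operatorname{ht}(z)$. For fixed $n<0$, there are $O(a^\varepsilon)$ reduced binary quadratic forms of discriminant $n\Delta$ with first coefficient $a$, because $\Delta$ is squarefree. Hence
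\[
\sum|m_z|\operatorname{ht}(z)\ll\sum_{a\ll\sqrt Y}a^\varepsilon\frac{\sqrt Y}a\ll Y^{1/2+\varepsilon},
\]
and (i) holds for large $Y$.

\emph{Condition (ii).} For $u\in\frac1m\Z$ we have $m^{2k}\binom uk\in\Z$. So the coefficient of $q^{mk}$ in $P(q^m)^u$ lies in $m^{-2k}\cO$. For $n\leq CB\leq Z$ we may therefore take
\[
d_n=\prod_{\substack{m\leq n\\ c^*(m)\notin\cO_K}}m^{2\lfloor n/m\rfloor}\leq\exp\bigl(2nY^{-\delta/2}\bigr)\leq e^{\kappa n}.
\]

Thus $\Omega=0$, and its first coefficient gives $r(1)_i=0$. This holds for every $i$, so $c(\Delta,1)\in\cO_K$, and $c_{\mathbf f_G}(\Delta,1)$ is algebraic. By Theorem \ref{BO} (b), we conclude that $L'(G\otimes\chi_\Delta,1)=0$ for all but $O(Y^{1-\delta})$ elements of $\mathcal D(Y)$. This contradicts Proposition \ref{nonv}. Hence $V\subset\Theta$.
\end{proof}

\subsection{Open cases and discussion}
Theorem \ref{main} extends to a series $F$ with coefficients in the ring of integers of a number field, provided that \eqref{U} holds for $F$ and forms $M_d$ over that field, and also for all their conjugates. One applies the theorem to the traces of $\beta F$, where $\beta$ runs through an integral basis. This is the natural setting for the specializations $g_3(\zeta q^A,q^B)$ of \cite{jl}.

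We have not decided the range $\frac38\leq\alpha\leq\frac12$. The number $\frac38$ has a clear origin. A Heegner divisor has degree about $\sqrt\Delta$, so Proposition \ref{crit} needs the exponents $\Delta m^2$ with $m$ as large as $\sqrt\Delta$. Up to $X$ there are only about $X^{3/4}$ integers of this shape with $m\approx\sqrt\Delta$, and a larger exceptional set could contain all of them.

We have also assumed that the $M_d$ have rational coefficients. It would be interesting to know whether the integrality of $F$ already implies that they can be so chosen.

\end{document}
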